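# Matching the form factors for $K\to\pi\ell^+\ell^-$ to their complete asymptotic behaviour in QCD

Claude

*Autonomous unpublished manuscript*

**Abstract.** Resonance models and dispersive representations of the $K\to\pi\ell^+\ell^-$ form factors take their high-energy behaviour from the leading local term in the product of the electromagnetic current with the weak Lagrangian. In the kinematics of the decay amplitude this is only one of several contributions with the same power of the momentum transfer. Using collinear factorization, we compute all of them through next-to-leading order in $\alpha_s$, in closed form, for both charge channels and all six four-quark operators. The charged form factor acquires a term proportional to $f_Kf_\pi/s$ already at order $\alpha_s^0$. We then construct a Regge-type sum of zero-width resonances that matches the renormalization-group-improved result, and whose construction holds at any order. The matching requires a finite-energy sum rule for the low-energy spectral function.

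## 1. Introduction

At order ${\cal O}(\alpha G_{\rm F})$, the transition $K(k)\to\pi(p)\ell^+\ell^-$ is governed by one form factor per charge channel [1]. With $q=k-p$ and $s=q^2$, we define it, up to terms proportional to $q^\rho$, by

$$
C_{K\pi}\,s\,{\cal W}(s)\,(k+p)^\rho=H^\rho+s\,\frac{C_{7V}(\nu)}{4\pi\alpha}\langle\pi|\bar s\gamma^\rho d|K\rangle ,
$$
$$
H^\rho=-i\sum_{I=1}^6C_I(\nu)\int d^4x\,\langle\pi|T\{j^\rho(0)\,Q_I(x)\}|K\rangle . \tag{1.1}
$$

Here $j^\rho$ is the electromagnetic current of three-flavour QCD, and $\langle\pi|\bar s\gamma^\rho d|K\rangle=C_{K\pi}f_+(s)(k+p)^\rho+\cdots$, with $f_+(0)=1$ in the $SU(3)$ limit. The operators are

$$
Q_1=(\bar s_iu_j)_{V-A}(\bar u_jd_i)_{V-A},\qquad Q_2=(\bar su)_{V-A}(\bar ud)_{V-A},
$$

together with $Q_{3,5}=(\bar sd)_{V-A}\sum_q(\bar qq)_{V\mp A}$ and their colour-crossed partners $Q_{4,6}$. They are renormalized at the scale $\nu$ in the $\overline{\rm MS}$-NDR scheme of Ref. [2].

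We write ${\cal W}_+$ for $K^+\to\pi^+$ and ${\cal W}_S$ for $K^0\to\pi^0$. The usual form factor is $W_{K\pi}=16\pi^2M_K^2\,(G_{\rm F}/\sqrt2)\,V_{us}V_{ud}\,C_{K\pi}{\cal W}$. The difference ${\cal W}_+-{\cal W}_S$ corresponds to $K\pi$ isospin $3/2$.

The leading term in the operator-product expansion (OPE) of the product in Eq. (1.1) is proportional to $\bar s\gamma_\rho(1-\gamma_5)d$. It contributes $f_+(s)$ times logarithms of $-s/\nu^2$. D'Ambrosio, Greynat and Knecht reproduced these logarithms with an infinite tower of resonances, first at lowest order [3] and then with the ${\cal O}(\alpha_s)$ corrections, up to unknown constants $\xi^I_{10}$ [4]. Such a tower also enters the large-$N_c$ analysis of Ref. [5]. The recent dispersive treatment of Ref. [6] relies on the same OPE. There the isospin-$3/2$ combination is attributed to subleading operators of dimension six, and is assumed to need no subtraction.

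This OPE correctly fixes the dependence on $\nu$, but it does not order the contributions to ${\cal W}(s)$ at large $Q^2=-s$. It applies when $q$ becomes large with the external states held fixed. In Eq. (1.1), instead, $q=k-p$, so that the hadron momenta grow with $q$. The matrix element of the two-quark operator is then suppressed by $f_+\sim\alpha_sf_Kf_\pi/Q^2$, while that of a four-quark operator grows like $f_Kf_\pi k^\mu p^\nu$. The two end up with the same power of $Q^2$, and so do operators with additional derivatives.

In this Letter we determine the functions $h_+$ and $h_S$ in

$$
Q^2\,{\cal W}_{+,S}(-Q^2)=h_{+,S}(Q^2)+\text{power corrections}, \tag{1.2}
$$

through order $\alpha_s$ and with no undetermined perturbative constant. We then match a resonance model to them.

The framework is that of hard exclusive processes [7]. The same quark topologies are familiar from $B\to K^{(*)}\ell^+\ell^-$ [8], where the ${\cal O}(\alpha_s)$ correction to weak annihilation has been obtained in the heavy-quark limit [9]. The lowest-order annihilation term is also implicit in the factorized amplitudes of the large-$N_c$ limit [5]. To our knowledge, neither the complete asymptotic behaviour for two light mesons nor its one-loop kernels have been given before.

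Section 2 sets up the calculation. Sections 3 and 4 treat the orders $\alpha_s^0$ and $\alpha_s$. The resonance model is constructed in Section 5, and Section 6 discusses the results.

## 2. The hard-scattering representation

We work in the isospin limit and set $k^2=p^2=0$, so that $2k\cdot p=Q^2$. Following the standard power counting [7], the leading term is a hard amplitude for two collinear quark–antiquark pairs, convolved with twist-two distribution amplitudes.

The hard amplitude contains both the current and the weak vertex. If the weak vertex acts inside one of the mesons, $H^\rho$ is proportional to an electromagnetic form factor and is suppressed by $1/Q^2$. Quark masses, additional partons and chirality-odd distribution amplitudes likewise give power corrections. We take this factorization as our framework and do not prove it to all orders. Its infrared consistency is verified below at one loop.

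The four lines are labelled as follows, with $\bar x=1-x$ and $\bar y=1-y$:

| line | parton | momentum |
|---|---|---|
| 1 | quark in $K$ | $xk$ |
| 2 | antiquark $\bar s$ in $K$ | $\bar xk$ |
| 3 | quark in $\pi$ | $yp$ |
| 4 | antiquark in $\pi$ | $\bar yp$ |

We denote by $e_i$ the charge of the quark flavour on line $i$, so that $e_1-e_2=e_3-e_4$. The projectors and the average over momentum fractions are

$$
P_K=\frac{if_K}{4N_c}\gamma_5{\not k},\qquad P_\pi=-\frac{if_\pi}{4N_c}\gamma_5{\not p},\qquad
\langle F\rangle=\int_0^1\! dx\,dy\,\phi_K(x)\phi_\pi(y)F(x,y). \tag{2.1}
$$

Here $f_\pi\simeq130$ MeV, each $\phi$ has unit integral, and $\phi_\pi(y)=\phi_\pi(\bar y)$.

A quark-level structure $(\bar sAq)(\bar qBd)$ gives ${\rm Tr}[AP_K]\,{\rm Tr}[BP_\pi]$, while $(\bar sAd)(\bar qBq)$ gives $-{\rm Tr}[AP_\pi BP_K]$. Inserting the current in $H^\rho$ amounts to a vertex $e_i\gamma^\rho$ and an additional propagator ${\not r}/r^2$.

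With these rules, the two one-gluon-exchange diagrams for $\langle\pi^+|\bar s\gamma^\rho d|K^+\rangle$ give $C_{K^+\pi^+}=-1$ and the familiar result [7]

$$
Q^2f_+(-Q^2)=\frac{2\pi\alpha_sC_F}{N_c}\,f_Kf_\pi\Big\langle\frac1{xy}\Big\rangle+{\cal O}(\alpha_s^2). \tag{2.2}
$$

The ${\cal O}(\alpha_s^2)$ kernel is that of the pion form factor and is known [10]. We therefore keep $f_+$ as a factor wherever it occurs.

Current conservation implies $H^\rho=H\,(k+p)^\rho$, so that $H=2k\cdot H/Q^2$, where $k\cdot H\equiv k_\rho H^\rho$. In the charged channel, $H$ is directly the non-local part of $h_+$. In the neutral channel the non-local part of $h_S$ is $H_d-H_u$, where $H_q$ is computed for a pure $q\bar q$ final state.

Two classes of diagrams occur. In *annihilation* diagrams all four lines end on the weak vertex. In *penguin* diagrams two fields of $Q_I$ close into a loop. Since $C_{7V}$ is of order $1/\alpha_s$ after renormalization-group improvement, the product $C_{7V}f_+$ counts as order $\alpha_s^0$.

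## 3. The asymptotic behaviour at order ${\cal O}(\alpha_s^0)$

Consider a left-handed operator whose colour-singlet currents annihilate the kaon and create the pion, as $Q_2$ does for $K^+\to\pi^+$. Let $e_iA_i^\rho$ be the sum of the diagrams with the photon on line $i$. At tree level,

$$
A_1^\rho=\frac{f_Kf_\pi}{4}\,\frac{{\rm Tr}[{\not p}\,({\not p}-\bar x{\not k})\gamma^\rho{\not k}]}{-\bar xQ^2}=f_Kf_\pi\,k^\rho . \tag{3.1}
$$

In the same way $A_2^\rho=-f_Kf_\pi k^\rho$ and $A_3^\rho=-A_4^\rho=f_Kf_\pi p^\rho$. Hence

$$
H=(e_3-e_4)\,f_Kf_\pi . \tag{3.2}
$$

Gluons that stay on the kaon side, or on the pion side, do not modify this result. The weak current on the side of the photon is contracted with the very momentum it carries. Its conservation then leaves only the contact term of the Ward identity, which is Eq. (3.2). This also explains why the distribution amplitudes have dropped out.

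A colour-crossed operator gives the same result divided by $N_c$. After a Fierz transformation, $Q_3$ and $Q_4$ act in the charged channel as $Q_1$ and $Q_2$, respectively. The operators $Q_{5,6}$ would require chirality-odd distribution amplitudes there. In the neutral channel $e_3=e_4$, and there is no contribution. Thus

$$
h_S=Q^2f_+\,\frac{C_{7V}}{4\pi\alpha},\qquad
h_+=h_S+f_Kf_\pi C_{\rm ann},\qquad
C_{\rm ann}=C_2+C_4+\frac{C_1+C_3}{N_c}, \tag{3.3}
$$

where all coefficients are taken at $\nu=Q$.

To display the logarithms, we momentarily drop $C_{3,\ldots,6}$ and use $\phi(x)=6x\bar x$. The combinations $C_\pm=C_2\pm C_1$ run as $C_+\propto\alpha_s^{-2/9}$ and $C_-\propto\alpha_s^{4/9}$, and [2,4]

$$
\frac{C_{7V}}{\alpha}=c-\frac{16}{99}\frac{C_+}{\alpha_s}+\frac{8}{45}\frac{C_-}{\alpha_s},
$$

with $c$ independent of the scale. Since $Q^2f_+=8\pi\alpha_sf_Kf_\pi$, we obtain

$$
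\frac{h_S}{f_Kf_\pi}=-\frac{32}{99}C_++\frac{16}{45}C_-+2c\,\alpha_s,\qquad
\frac{h_+}{f_Kf_\pi}=\frac{34}{99}C_++\frac{31}{45}C_-+2c\,\alpha_s . \tag{3.4}
$$

The local term alone would give the first expression in both channels. In the charged channel, annihilation therefore reverses the sign of the term that dominates in this approximation as $Q\to\infty$.

## 4. The asymptotic behaviour at order ${\cal O}(\alpha_s)$

We use $D=4-2\epsilon$ and the abbreviations

$$
\kappa=\frac{\alpha_sC_F}{4\pi N_c},\quad L_\nu=\ln\frac{Q^2}{\nu^2},\quad L=\ln(xy),\quad \bar L=\ln(\bar x\bar y),\quad\delta=x-y .
$$

### 4.1 One-loop integrals

Set $Q^2=1$ and write the loop momentum as $l=uk+vp+l_\perp$, with $t=-l_\perp^2$. The denominators we need are

$$
\begin{aligned}
D_0&=l^2=uv-t, & D_1&=(l-xk)^2=D_0-xv,\\
D_2&=(l-p+\bar xk)^2=D_0-u+\bar xv-\bar x,\quad & D_3&=(l-yp)^2=D_0-yu,
\end{aligned}
$$

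and $D_3'=D_0-\bar yu$. Let $\int_l$ stand for $\int d^Dl/(i\pi^{D/2})$ in the $\overline{\rm MS}$ normalization, and let $\{F\}=\int_lF/(D_1D_2D_3)$.

The scalar triangle [11] is $\{1\}=-\Phi$, with

$$
\Phi(x,y)=\frac{2\,{\rm Li}_2(x)-2\,{\rm Li}_2(y)+L\ln(\bar x/\bar y)}{\delta}. \tag{4.1}
$$

We also introduce

$$
\tau(x,y)=-\frac{x\bar xy\bar y\,\Phi+\frac12xy(\bar x+\bar y)L+\frac12\bar x\bar y(x+y)\bar L}{\delta^2}. \tag{4.2}
$$

Both functions are regular at $x=y$. Both are invariant under $x\leftrightarrow y$ and under $(x,y)\to(\bar x,\bar y)$.

Numerators are reduced by means of

$$
\delta\,u=D_3-\bar xD_1-xD_2-x\bar x,\qquad \delta\,(v-y)=D_3-\bar yD_1-yD_2-y\bar y,
$$

and $t=u(v-y)-D_3$. The resulting two-point integrals equal $1/\epsilon+2-\ln\sigma$, with $\sigma=1,\ xy,\ \bar x\bar y$ for the pairs $(12)$, $(13)$, $(23)$. This gives

$$
\begin{aligned}
\{v-y\}&=\frac{y\bar y\Phi+yL+\bar y\bar L}{\delta}=-\frac{\delta\,\tau}{x\bar x}-\frac{yL}{2\bar x}+\frac{\bar y\bar L}{2x},\\
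\{t\}&=-\frac1{2\epsilon}-1+\tau,\qquad\quad \{v(v-1)\}=\tau-\frac{yL+\bar y\bar L}{2}.
\end{aligned} \tag{4.3}
$$

Two further triangles have a light-like leg, and their Feynman-parameter integrals are elementary:

$$
\int_l\frac{v}{D_0D_1D_2}=\frac{\ln\bar x}{x},\qquad
\int_l\frac{t}{D_0D_2D_3}=-\frac1{2\epsilon}-1+\frac{\ln\bar x}{2}-\frac{\bar y\ln\bar y}{2y}. \tag{4.4}
$$

### 4.2 Annihilation diagrams

By the argument following Eq. (3.2), only gluons joining a kaon line to a pion line matter. They require a colour-crossed operator and carry the colour factor $C_F/N_c$. There are 24 such diagrams, which we reduce to two functions.

Let $\langle\pi|Q_I|K\rangle$ denote the matrix element without a photon, the momentum $q$ leaving through the weak vertex. The electromagnetic Ward identity along lines 3 and 4 reads

$$
q\cdot A_3=-q\cdot A_4=\langle\pi|Q_I|K\rangle .
$$

Since $k=q+p$, it follows that

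$$
k\cdot H=(e_3-e_4)\langle\pi|Q_I|K\rangle+e_1\,k\cdot A_1+e_2\,k\cdot A_2+e_3\,p\cdot A_3+e_4\,p\cdot A_4 . \tag{4.5}
$$

Write the one-loop terms as

$$
\langle\pi|Q_I|K\rangle=\tfrac12f_Kf_\pi Q^2\,\kappa\,\langle V\rangle,\qquad k\cdot A_1=f_Kf_\pi Q^2\,\kappa\,\langle J(x,y)\rangle .
$$

CP exchanges lines $1\leftrightarrow2$ and $3\leftrightarrow4$, and reverses the sign of the current. Hermitian conjugation exchanges the two mesons. Therefore a colour-crossed left-handed operator contributes

$$
H=\kappa f_Kf_\pi\Big\langle(e_3-e_4)V+2\big[e_1J(x,y)-e_2J(\bar x,\bar y)+e_3J(y,x)-e_4J(\bar y,\bar x)\big]\Big\rangle . \tag{4.6}
$$

**The function $V$.** Take a gluon between line 1 and line 3 or 4, and set $\sigma=xyQ^2$ or $x\bar yQ^2$ accordingly. With Feynman parameters $z_1,z_2$ the denominator becomes $(l^2-z_1z_2\sigma)^3$. Relative to the tree-level Dirac structure, the numerators are

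$$
\begin{aligned}
(13):&\quad 2\sigma\bar z_1\bar z_2+4(1-2\epsilon)\,l^2/D,\\
(14):&\quad -2\sigma(\bar z_1\bar z_2+z_1z_2)-4(4-\epsilon)\,l^2/D .
\end{aligned}
$$

The factors $4(1-2\epsilon)$ and $4(4-\epsilon)$ are the NDR reductions of the products of three Dirac matrices [12]. They multiply ultraviolet poles only, and they respect the Fierz symmetry used for $Q_{3,4}$. Up to a common factor $1+{\cal O}(\epsilon^2)$, integration gives

$$
(13):\ \Big(\frac{\sigma}{\nu^2}\Big)^{-\epsilon}\Big(-\frac2{\epsilon^2}-\frac3\epsilon-8\Big),\qquad
(14):\ \Big(\frac{\sigma}{\nu^2}\Big)^{-\epsilon}\Big(\frac2{\epsilon^2}-1\Big).
$$

The diagrams $(24)$ and $(23)$ follow from $(x,y)\to(\bar x,\bar y)$. All infrared poles cancel in the sum. After subtraction of the ultraviolet pole $-6/\epsilon$,

$$
V=6L_\nu-18+3\ln(x\bar xy\bar y)-2\ln\frac{x}{\bar x}\,\ln\frac{y}{\bar y}. \tag{4.7}
$$

**The function $J$.** In $k\cdot A_1$, every diagram with the photon next to the external quark vanishes, because ${\not k}\,{\rm u}(xk)=0$. Two diagrams remain. In both, line 1 emits first the gluon and then the photon. The gluon ends on line 3 or on line 4.

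With $r_1=xk-l$ and $r_2=r_1-q$, a Fierz transformation brings the two numerators to

$$
\begin{aligned}
n_3&=\tfrac14{\rm Tr}\big[(y{\not p}-{\not l})\gamma_\mu{\not p}\,{\not r}_2{\not k}{\not r}_1\gamma^\mu{\not k}\big]=(y-v)\,t,\\
n_4&=\tfrac14{\rm Tr}\big[{\not p}\,\gamma_\mu({\not l}-\bar y{\not p})\,{\not r}_2{\not k}{\not r}_1\gamma^\mu{\not k}\big]=(y-v)\,t-uv(1-v),
\end{aligned}
$$

and

$$
J=\int_l\frac{1}{D_0D_1D_2}\Big(\frac{n_3}{D_3}+\frac{n_4}{D_3'}\Big).
$$

These integrals converge in the ultraviolet. They also converge in the infrared, since the numerators vanish for $l\parallel k$ and for $l\parallel p$. The four-dimensional algebra is therefore justified.

The identities

$$
n_3=(v-y)D_0-vD_3-\frac{t\,(D_0-D_1)}{x},\qquad n_4=vD_3'-yD_0
$$

reduce both integrals to Eqs. (4.3) and (4.4), and we find

$$
J(x,y)=y\,\Phi(x,\bar y)-\frac{\bar y\,\tau(x,y)}{x\bar x}-\frac{yL}{2\bar x}+\frac{(1+\bar y)\ln\bar x}{2x}-\frac{\bar y^2\ln\bar y}{2xy}. \tag{4.8}
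$$

**Sum over operators.** In the charged channel, Eq. (4.6) applies to $Q_1$ and $Q_3$. It gives $\kappa f_Kf_\pi\langle N_+\rangle$, with

$$
N_+=(C_1+C_3)\Big[V+\tfrac43\big(J(x,y)+J(y,x)\big)+\tfrac23\big(J(\bar x,\bar y)+J(\bar y,\bar x)\big)\Big]. \tag{4.9}
$$

In the neutral channel $V$ drops out. The colour-crossed left-handed coefficients are $C_2+C_4$ for $u\bar u$ and $C_3+C_4$ for $d\bar d$.

The operator $Q_6$ also contributes there. With the photon on the kaon side, its contribution cancels between $u\bar u$ and $d\bar d$. With the photon on the pion side, charge conjugation selects the axial part of the pion-side current, so that $C_6$ enters as $-C_4$ does. Forming $H_d-H_u$, we obtain $\kappa f_Kf_\pi\langle N_S\rangle$, with

$$
\begin{aligned}
N_S={}&\tfrac23(C_2-C_3)\big[J(x,y)-J(\bar x,\bar y)\big]\\
&-\tfrac23(2C_2+C_3+3C_4-3C_6)\big[J(y,x)-J(\bar y,\bar x)\big].
\end{aligned} \tag{4.10}
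$$

### 4.3 Penguin diagrams

One gluon must reach the spectator line, which joins lines 1 and 3. [In the neutral channel, the diagrams in which a single gluon creates both quarks of the pion vanish by colour.] The loop can emit the photon, the gluon, or both.

**Photon only.** This is the lowest-order OPE term of Refs. [3,4]. Together with $C_{7V}$ it gives

$$
h_{\rm loc}=\frac{Q^2f_+(-Q^2)}{4\pi}\Big[\frac{C_{7V}}{\alpha}+\frac{2}{9\pi}(N_cC_1+C_2-C_3-N_cC_4)\Big(\frac23-L_\nu\Big)\Big]. \tag{4.11}
$$

**Gluon only.** For a gluon of virtuality $-rQ^2$, the loop produces the standard vertex [13]

$$
-\frac{\alpha_s}{3\pi}\,\Pi(r)\,[\bar s\gamma_\mu(1-\gamma_5)T^ad]\,[\bar q\gamma^\mu T^aq],
$$
$$
\Pi(r)=(C_2+2C_3)\Big(\frac23-L_\nu-\ln r\Big)+3(C_4+C_6)\Big(\frac53-L_\nu-\ln r\Big). \tag{4.12}
$$

The part of the loop that is longitudinal in the gluon momentum drops out, because one of the two quark currents is always on shell. Only the left-handed half of the spectator current contributes. The tree amplitudes of Section 3 therefore apply with the weight $-\frac23\kappa\Pi(r)$.

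For a photon on line 1 or 3 one has $r=\bar x\bar y$, and for a photon on line 2 or 4 one has $r=xy$. With $e_q$ the spectator charge,

$$
H=-\tfrac23\,\kappa f_Kf_\pi\big\langle e_q\Pi(\bar x\bar y)-e_d\Pi(xy)\big\rangle . \tag{4.13}
$$

**Photon and gluon.** Loops summed over the three flavours vanish, since $e_u+e_d+e_s=0$. The remaining contractions have the weight

$$
e_uC_2+(e_d+e_s)C_3=\tfrac23(C_2-C_3).
$$

The gluon has virtuality $-xyQ^2$, and the spectator string ${\not p}\gamma_\mu{\not k}$ restricts its index $\mu$ to transverse directions.

One ordering of the two emissions has the numerator ${\cal Y}^\mu=({\not l}-y{\not p})\gamma^\mu{\not r}_1{\not k}{\not r}_2$. The other gives minus the reversed string. Their sum is finite, so the Dirac matrices of the weak vertex can be contracted in four dimensions. For unit weight,

$$
H=-\frac{\kappa f_Kf_\pi}{2}\Big\langle\frac1{xy}\Big\{{\rm Tr}\big[{\cal Y}^\mu({\not k}\gamma_\mu{\not p}-{\not p}\gamma_\mu{\not k})\big]\Big\}\Big\rangle .
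$$

In $D$ dimensions the trace equals $4(1-\epsilon)[uv(v-1)+(y-v)t]-4\epsilon t$. The square bracket is $(v-1)(D_1+xv)-\bar yt$, and its integral is finite. Using Eq. (4.3), we get $H=-2\kappa f_Kf_\pi\langle U/(xy)\rangle$, with

$$
\begin{aligned}
U&=\big\{(v-1)(D_1+xv)-(\bar y+\epsilon)\,t\big\}\\
&=\tfrac12-(1-x-y)\,\tau-\tfrac12xyL+\tfrac12\bar x\bar y\bar L .
\end{aligned} \tag{4.14}
$$

This expression passes three checks:

- It is symmetric in $x\leftrightarrow y$, as photon gauge invariance requires, although only the projection on $k^\rho$ was computed.
- It vanishes at $x=y=0$, where the gluon momentum is zero. This tests the constant $\frac12$.
- At $x=0$ it reduces to $\frac12(1+\bar y\ln\bar y/y)$, which is the form taken by the spectator-scattering function of Ref. [8] for massless quarks and $Q^2\gg M_B^2$.

### 4.4 The complete result

Define

$$
\Sigma_q=-\frac43(C_2-C_3)\frac{U}{xy}-\frac23\big[e_q\Pi(\bar x\bar y)-e_d\Pi(xy)\big].
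$$

Adding all contributions, we obtain, up to terms of order $\alpha_s^2$,

$$
\boxed{\begin{aligned}
h_+&=h_{\rm loc}+f_Kf_\pi\Big[C_{\rm ann}+\kappa\,\langle\Sigma_u+N_+\rangle\Big],\\
h_S&=h_{\rm loc}+f_Kf_\pi\,\kappa\,\langle\Sigma_d+N_S\rangle .
\end{aligned}} \tag{4.15}
$$

The kernels grow at most like $1/(x\bar xy\bar y)$ times logarithms at the end points. All convolutions therefore converge for distribution amplitudes that vanish linearly there. No collinear pole is left, as must be the case since the tree kernel (3.2) is constant.

## 5. The matching to a Regge-type spectrum

With $\nu=Q$, the functions (4.15) involve non-integer powers of $\ln Q^2$. We therefore need a construction that is not tied to a particular power. We assign to each resonance the spectral weight of its own interval, following the idea of local duality [14]. Logarithmic asymptotics were generated from a Regge spectrum for the pion form factor in Ref. [15], by a different method.

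Let $h$ be analytic in $\ln Q^2$ on a half-strip slightly larger than ${\rm Re}\ln Q^2\ge\ln s_0$, $|{\rm Im}\ln Q^2|\le\pi$, and let it grow there at most like $|\ln Q^2|^b$. Polynomials in $\ln Q^2$ satisfy these conditions. So do finite sums of real powers of $\alpha_s(Q)$, for $s_0$ large enough.

For a spacing $M^2$, define

$$
R(t)=\frac1{2\pi}\int_{-\pi}^{\pi}d\theta\,h(te^{i\theta}),\qquad m_n^2=s_0+\Big(n-\frac12\Big)M^2,
$$
$$
w_n=R\Big(m_n^2+\frac{M^2}2\Big)-R\Big(m_n^2-\frac{M^2}2\Big), \tag{5.1}
$$

and consider

$$
{\cal W}^{\rm mod}(s)=\int_0^{s_0}dt\,\frac{\rho(t)}{t-s}+\sum_{n\ge1}\frac{w_n}{m_n^2-s}. \tag{5.2}
$$

The spectral function $\rho$, which may be complex, describes the low-lying states such as $\pi\pi$ and $K\pi$. We now show that

$$
Q^2\,{\cal W}^{\rm mod}(-Q^2)=h(Q^2)+{\cal O}(1/Q^2)\quad\Longleftrightarrow\quad\int_0^{s_0}dt\,\rho(t)=R(s_0). \tag{5.3}
$$

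Differentiating Eq. (5.1) gives

$$
R'(t)=\frac{h(te^{i\pi})-h(te^{-i\pi})}{2\pi i\,t}.
$$

This is the spectral function of $h(-s)/(-s)$. Cauchy's estimates show that $|R'|+t|R''|={\cal O}(\ln^bt/t)$, so the series in Eq. (5.2) converges absolutely away from its poles.

Cauchy's formula on the cut region $|s|>s_0$ gives, for $Q^2>s_0$,

$$
\frac{h(Q^2)}{Q^2}=\int_{s_0}^\infty\frac{dt\,R'(t)}{t+Q^2}+\frac1{2\pi}\int_{-\pi}^\pi\frac{d\theta\,h(s_0e^{i\theta})}{Q^2-s_0e^{i\theta}}. \tag{5.4}
$$

The last term equals $R(s_0)/Q^2+{\cal O}(Q^{-4})$.

To compare the first term with the series, let $I_n$ be the interval of length $M^2$ centred at $m_n^2$, and set $g(t)=R'(t)/(t+Q^2)$. Then

$$
\frac{w_n}{m_n^2+Q^2}-\int_{I_n}dt\,g(t)=\frac{1}{m_n^2+Q^2}\int_{I_n}dt\,(t-m_n^2)\big[g(t)-g(m_n^2)\big].
$$

Since $|g'|\le(|R''|+|R'|/t)/Q^2$, the modulus of the right-hand side is at most

$$
\frac{M^6}{12\,Q^4}\,\sup_{I_n}\Big(|R''|+\frac{|R'|}{t}\Big).
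$$

These bounds are summable over $n$. The series thus equals $[h(Q^2)-R(s_0)]/Q^2+{\cal O}(Q^{-4})$. The first term of Eq. (5.2) equals $Q^{-2}\int dt\,\rho+{\cal O}(Q^{-4})$, and Eq. (5.3) follows.

The weights are explicit for any power of the logarithm. For $h=\ln^\gamma(Q^2/\Lambda^2)$ and $\lambda=\ln(t/\Lambda^2)$,

$$
R(t)=\frac{{\rm Im}\,(\lambda+i\pi)^{\gamma+1}}{\pi(\gamma+1)}, \tag{5.5}
$$

with the limit $\arctan(\pi/\lambda)/\pi$ at $\gamma=-1$. This covers all the terms of Eq. (3.4).

The towers of Ref. [4] correspond to $\gamma=1$ and $\gamma=2$, with $\Lambda=M$ and $s_0=M^2/2$. One then finds $w_n\simeq1/n$ and $w_n\simeq2\ln n/n$ at large $n$, which are the weights behind the functions $\psi$ and $\widetilde\psi$ of that reference. More generally,

$$
R(s_0)+Q^2\sum_{n\ge1}\frac{w_n}{m_n^2+Q^2}=h(Q^2)+{\cal O}(1/Q^2).
$$

Taking for $h$ the coefficient of the local OPE term, this also solves the matching problem posed in Ref. [4] at every order in $\alpha_s$.

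## 6. Discussion

Equation (4.15) gives the leading power of both form factors through next-to-leading order, and Eqs. (5.1)–(5.3) give a resonance representation with that behaviour.

For the asymptotic distribution amplitudes $\phi(x)=6x\bar x$, all convolutions can be done exactly. As shown in the appendix,

$$
\langle V\rangle=6L_\nu-28,\qquad\langle J\rangle=\frac94,\qquad\Big\langle\frac U{xy}\Big\rangle=\frac{57-36\,\zeta(3)}5 .
$$

Moreover $\langle N_S\rangle=0$ by symmetry. With $\kappa=\alpha_s/(9\pi)$, this leads to

$$
h_S=h_{\rm loc}-\frac45\big(19-12\,\zeta(3)\big)\,\kappa\,(C_2-C_3)\,f_Kf_\pi, \tag{6.1}
$$

$$
\begin{aligned}
\frac{h_+-h_S}{f_Kf_\pi}=C_{\rm ann}+\kappa\Big[&(C_1+C_3)(6L_\nu-19)-\frac23(C_2+2C_3)\Big(\frac73-L_\nu\Big)\\
&-2(C_4+C_6)\Big(\frac{10}3-L_\nu\Big)\Big].
\end{aligned} \tag{6.2}
$$

### 6.1 Scale dependence and size of the new terms

The term $h_{\rm loc}$ is independent of $\nu$ at this order [3]. For the rest, the one-loop anomalous dimensions [2] give

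$$
\nu\frac{dC_{\rm ann}}{d\nu}=\kappa\Big[12C_1+\frac43C_2+\frac{44}3C_3+4C_4+4C_6\Big].
$$

This cancels the explicit logarithms in $N_+$ and $\Sigma_u$, operator by operator, while $\Sigma_d$ and $N_S$ contain none. The cancellation checks the relative signs and normalizations of the tree, vertex and gluon-penguin contributions.

When $h$ is evaluated at $\nu=Q$, the model (5.2) does not depend at all on the scale at which the Wilson coefficients are specified. The truncation error of $h$ is ${\cal O}(\alpha_s^2)$. The two-loop logarithms of Ref. [4] are included through the running of $C_{7V}$. The unknown constants $\xi_{10}^I$ multiply $\alpha_sf_+$, so they enter $h$ only at order $\alpha_s^2$.

For orientation, we take the lowest-order input of Ref. [4]: $\Lambda=332$ MeV and, at 1 GeV, $C_+=0.688$, $C_-=2.108$, $C_{7V}/\alpha=-0.026$. At $Q=2$ GeV these give $\alpha_s\simeq0.39$, $C_1\simeq-0.47$, $C_2\simeq1.23$ and $C_{7V}/\alpha\simeq0.015$. The contributions are then as follows.

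| contribution | enters | value in units of $f_Kf_\pi$ |
|---|---|---|
| local term, using Eq. (2.2) | $h_+$ and $h_S$ | $0.01$ |
| tree-level annihilation | $h_+$ | $1.08$ |
| ${\cal O}(\alpha_s)$ term of Eq. (6.2) | $h_+$ | $0.1$ |
| photon–gluon loop, Eq. (6.1) | $h_+$ and $h_S$ | $-0.06$ |

The local term is especially small because $C_{7V}$ passes through zero near this scale. Even if $f_+$ were several times its leading-twist value, the local term would remain far below the annihilation term.

### 6.2 Consequences and limitations

The isospin-$3/2$ combination is not power-suppressed relative to the isospin-$1/2$ one. Both fall like $1/s$ up to logarithms. This supports the number of subtractions adopted in Ref. [6], and it supplies a constraint that was not available there.

At leading logarithmic order and without penguin operators, Eq. (5.3) becomes

$$
\int_0^{s_0}dt\,[\rho_+(t)-\rho_S(t)]=f_Kf_\pi\Big[\frac23\,\omega_{2/9}\,C_+(\sqrt{s_0})+\frac13\,\omega_{-4/9}\,C_-(\sqrt{s_0})\Big], \tag{6.3}
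$$

where

$$
\omega_\gamma=\frac{{\rm Im}\,(1+i\eta)^{\gamma+1}}{(\gamma+1)\,\eta},\qquad\eta=\frac{\pi}{\ln(s_0/\Lambda^2)}.
$$

The right-hand side involves neither $C_{7V}$ nor any distribution amplitude. With the input above it equals about $1.05\,f_Kf_\pi\simeq0.02\ {\rm GeV}^2$ at $s_0=4\ {\rm GeV}^2$. The resonance term of Ref. [4] is common to both channels and cannot supply this contribution.

Within the model (5.2), the sum rule is necessary and sufficient for the matching. Applying it to the true spectral function requires the usual assumption that the asymptotic form holds on the circle $|s|=s_0$.

Three limitations should be kept in mind.

1. The asymptotic limit is taken in the three-flavour theory, in which Eq. (1.1) and its dispersion relations are defined. It does not describe the standard model above the charm threshold.
2. Power corrections, in particular the chirally enhanced ones, have not been computed. They may be sizeable at a few ${\rm GeV}^2$.
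3. The form factors at $s=0$ still depend on $\rho(t)$ below $s_0$, and we offer no new values for them. Exploiting Eq. (6.3) for that purpose requires extending the spectral functions of Ref. [6] beyond their present cut-off of about 1.2 GeV.

## Appendix

We evaluate here the averages used in Section 6. Let $[F]=\int_0^1dx\,dy\,F$, $X=2x-1$ and $Y=2y-1$. For asymptotic distribution amplitudes, $\langle F\rangle=36\,[x\bar xy\bar yF]$. The value of $\langle V\rangle$ follows from $\langle\ln x\rangle=-5/6$.

Differentiating Eqs. (4.1) and (4.2) gives

$$
\partial_x(\delta\,\Phi)=-\frac L{\bar x}-\frac{\bar L}x, \tag{A.1}
$$
$$
x\bar x\,\delta\,\partial_x\tau+(3x\bar x+\delta X)\,\tau=\tfrac12\big(x\bar x-x^2yL-\bar x^2\bar y\bar L\big). \tag{A.2}
$$

**Moments of $\Phi$.** Write

$$
\delta\,\Phi=G(x)-G(y)+\ln y\ln\bar x-\ln x\ln\bar y,\qquad G(x)=2\,{\rm Li}_2(x)+\ln x\ln\bar x .
$$

Using antisymmetry and integrating over $y$ as a principal value, we find

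$$
[\Phi]=2\int_0^1dx\Big(G(x)\ln\frac x{\bar x}+\ln\bar x\,\Big({\rm Li}_2(x)+\frac12\ln^2x-\frac{\pi^2}3\Big)\Big)=6\,\zeta(3).
$$

Next multiply Eq. (A.1) by $x\bar x\,g/\delta$, integrate by parts, and symmetrize in $x\leftrightarrow y$. The choices $g=\delta,\ Y,\ y\bar y\delta,\ y\bar yY$ give, in turn,

$$
[\delta^2\Phi]=\frac32,\qquad[(1-3XY)\Phi]=8,
$$
$$
[y\bar y(1-4x\bar x-XY)\Phi]=\frac49,\qquad[y\bar y(x\bar x-XY)\Phi]=\frac7{36}.
$$

The first two relations imply $[y\bar y\Phi]=\zeta(3)-\frac1{12}$. The last two then give

$$
\mu\equiv[x\bar xy\bar y\Phi]=\frac{3\zeta(3)-1}{15}. \tag{A.3}
$$

**Moments of $\tau$.** Let $m_0=[\tau]$, $m_1=[XY\tau]$ and $m_2=[Y^2\tau]$. Integrate Eq. (A.2) with the weights $1$ and $Y/\delta$, and Eq. (4.2) with the weight $\delta^2$. This yields

$$
\frac{m_0+m_2}2-m_1=\frac29,\qquad5m_1-3m_0=-1,\qquad\frac{m_2-m_1}2=\frac29-\mu .
$$

The solution is $m_0=5\mu-\frac12$, $m_1=3\mu-\frac12$ and $m_2=\mu-\frac1{18}$.

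**The averages.** The three purely logarithmic terms in Eq. (4.8) average to $\frac{13}{16}$, $-\frac98$ and $\frac9{16}$. The terms without $\tau$ in Eq. (4.14) contribute $4$ to $\langle U/(xy)\rangle$. Using the symmetries of $\Phi$ and $\tau$, we conclude that

$$
\langle J\rangle=18\mu-\frac92(m_0-m_2)+\frac14=\frac94,
$$
$$
\Big\langle\frac U{xy}\Big\rangle=4-9(m_1+m_2)=9-36\mu=\frac{57-36\,\zeta(3)}5 .
$$
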